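# The spectrum and all symmetries of periodic transfer matrices from involutive solutions of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doikou and Smoktunowicz proved that all but one of the coefficients of the periodic transfer matrix of an involutive braiding $\check r$ lie in the algebra generated by the local operators $\check r_{i,i+1}$ and the shift. For unitary $\check r$ we prove that these coefficients generate a maximal commutative subalgebra of that algebra. For every finite non-degenerate involutive set-theoretic solution, we then decompose the transfer matrix explicitly into sectors of twisted XXX chains. This gives the exact multiplicity of every eigenvalue and a spanning set for all symmetries. The main tool is a multiplicity-one theorem for the extended affine symmetric group.

## 1. Introduction

Let $V$ be a Hilbert space of dimension $n$, let $N\ge2$, and let $P$ be the flip of $V\otimes V$. Let $\check r\in\operatorname{End}(V\otimes V)$ be a unitary solution of the braid relation with $\check r^2=1$. Every finite involutive set-theoretic solution is of this kind. Put $R(\lambda)=P(1+\lambda\check r)$ and
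$$t(\lambda)=\operatorname{tr}_0R_{0N}(\lambda)\cdots R_{01}(\lambda)=\sum_{k=0}^N t^{(k)}\lambda^{N-k}.$$
The coefficient $t^{(N)}=\Pi=P_{12}P_{23}\cdots P_{N-1,N}$ is the cyclic shift. Let $\mathcal A$ be the algebra generated by $\check r_{12},\dots,\check r_{N-1,N},\check r_{N1}$ and $\Pi$. A *symmetry* is an operator on $V^{\otimes N}$ that commutes with $t(\lambda)$ for all $\lambda$.

For $K\in GL(V)$, the XXX transfer matrix with twist $K$ is
$$t_K(\lambda)=\operatorname{tr}_0K_0(\lambda+P_{0N})\cdots(\lambda+P_{01}).$$

### 1.1 Previous results

The main result of Doikou and Smoktunowicz [DS, Prop. 4.1] expresses $t^{(k)}\Pi^{-1}$, for $1\le k<N$, through the operators $\check r_{i,i+1}$ and $\check r_{N1}$. Thus $t^{(1)},\dots,t^{(N)}\in\mathcal A$. They also construct several families of symmetries, and they leave the spectral problem open. Open chains were treated in [DS2], and the Drinfeld twist to the Yangian in [D1]. The survey [D2] lists diagonalisation as the next step.

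The strongest results I know for periodic set-theoretic chains are due to Dabrowski, Poulain d'Andecy and Ragoucy. For Lyubashenko solutions they conjugate the Hamiltonian to a twisted XXX Hamiltonian and count the sectors of the associated Markov process. They also give a solution for which their equivalence fails [DPR1]. The sectors of one further family are determined in [DPR2].

For the XXX chain, Mukhin, Tarasov and Varchenko proved that the coefficients of the untwisted transfer matrix generate a maximal commutative subalgebra of $\mathbb CS_N$ with simple spectrum [MTV1]. This is the case $\check r=P$ of Theorem A below. They suggest there that Bethe subalgebras should also exist for affine Weyl groups. Completeness of the Bethe ansatz is proved in [MTV2, CLV] for the trivial twist and for twists with distinct eigenvalues. The twists that arise below are often of neither kind.

### 1.2 New results

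**Theorem A.** *Let $\check r$ be any unitary involutive solution of the braid relation.*

1. *The operators $t^{(1)},\dots,t^{(N)}$ generate a maximal commutative subalgebra of $\mathcal A$, and $t^{(0)}$ commutes with $\mathcal A$.*
2. *The symmetries are exactly the sums of operators $p(t^{(1)},\dots,t^{(N)})Z$, where $p$ is a polynomial and $Z$ commutes with $\mathcal A$ and with $t^{(0)}$.*

This follows from a statement about the group $W=\mathbb Z^N\rtimes S_N$. Write $y_1,\dots,y_N$ for the standard generators of $\mathbb Z^N$, so that $wy_iw^{-1}=y_{w(i)}$. Define
$$b_k=\sum_{i_1<\dots<i_k}y_{i_1}\,(i_1\,i_2\cdots i_k)\in\mathbb CW,\qquad 1\le k\le N.$$

By Clifford theory, the irreducible $W$-modules $L_\mu$ are indexed by functions $\mu$ from $\mathbb C^\times$ to partitions, of total size $N$. To construct $L_\mu$, choose $z\in(\mathbb C^\times)^N$ in which each $\zeta$ occurs $|\mu(\zeta)|$ times. Let $y_i$ act by $z_i$, let the stabiliser $S_z=\prod_\zeta S_{|\mu(\zeta)|}$ act by the product of the Specht modules $\mu(\zeta)$, and induce to $W$.

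Let $\Sigma_\mu\subset\mathbb C^N$ be the set of joint eigenvalues of $(b_1,\dots,b_N)$ on $L_\mu$.

**Theorem B.** *Every $\beta\in\mathbb C^{N-1}\times\mathbb C^\times$ belongs to $\Sigma_\mu$ for exactly one $\mu$, and the joint $\beta$-eigenspace in $L_\mu$ is one-dimensional. For this $\mu$, with $\beta_k=0$ for $k>N$,*
$$\det\Big(v\sum_{l=0}^{N-1}\binom li\binom lj-(-1)^i\beta_{i+j+1}\Big)_{i,j=0}^{N-1}=\prod_\zeta(v-\zeta)^{|\mu(\zeta)|}.\tag{1}$$
*If $\mu$ is supported on the unit circle, then the $b_k$ are simultaneously diagonalisable on $L_\mu$, and so $|\Sigma_\mu|=\dim L_\mu$.*

For a fixed right-hand side, (1) is a system of $N$ polynomial equations for $\beta$. Its value at $v=0$ forces $\beta_N\neq0$. Its solution set is therefore exactly the union of the $\Sigma_\mu$ with the given sizes $|\mu(\zeta)|$.

Now let $\check r(x,y)=(\sigma_x(y),\tau_y(x))$ be a non-degenerate involutive solution on a finite set $X$. Let $V=\mathbb C^X$, and let $G\le\operatorname{Sym}(X)$ be generated by the $\sigma_x$. We use the standard brace structure of $G$ [ESS, Ru, CJO]. It is an abelian group law $+$ on $G$ such that $\ell_g(h)=gh-g$ defines an action of $G$ by automorphisms of $(G,+)$, and
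$$g\sigma_x=g+\sigma_{g(x)}.\tag{2}$$
In particular, the $\sigma_x$ generate $(G,+)$.

For a character $\chi$ of $(G,+)$ put $d_\chi|x\rangle=\chi(\sigma_x)|x\rangle$. Regard $G$ as a group of permutation matrices. Then $gd_\chi g^{-1}=d_{\chi\circ\ell_g^{-1}}$, so
$$D=\{d_\chi g\}\subset U(V)$$
is a group of order $|G|^2$. It does not depend on $N$. For commuting elements $\kappa=d_\chi g$ and $K=d_{\chi'}g'$ of $D$, put
$$\varepsilon_K(\kappa)=\frac{\chi(g'^{-1})}{\chi'(g^{-1})},\qquad
\mathcal H_K=\{v\in V^{\otimes N}:\ \kappa^{\otimes N}v=\varepsilon_K(\kappa)v\ \text{ for all }\kappa\in C_D(K)\}.$$

For a word $\mathbf x=(x_1,\dots,x_N)$ put
$$\sigma_{\mathbf x}=\sigma_{x_1}\cdots\sigma_{x_N},\qquad J\mathbf x=(x_1,\ \sigma_{x_1}x_2,\ \sigma_{x_1}\sigma_{x_2}x_3,\ \dots).$$
The map $J$ is a bijection of $X^N$. Let $G$ act letterwise on words. For $K=d_\chi g$ define
$$\Phi_K|\mathbf x\rangle=\frac1{|G|}\sum_{h\in G:\ h\sigma_{\mathbf x}^{-1}h^{-1}=g}\overline{\chi(h)}\;|hJ\mathbf x\rangle .$$

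**Theorem C.** *The following hold for every finite non-degenerate involutive solution and every $N\ge2$.*

1. *We have $t(\lambda)=\sum_{K\in D}\Phi_K^*\,t_K(\lambda)\,\Phi_K$. There is a unitary equivalence, independent of $\lambda$,*
$$t(\lambda)\ \cong\ \bigoplus_{[K]}\ t_K(\lambda)\big|_{\mathcal H_K},$$
*where $[K]$ runs over the conjugacy classes of $D$.*

2. *The family $t(\lambda)$ is simultaneously diagonalisable. Each eigenvalue has the form $\theta\lambda^N+\sum_{k\ge1}\beta_k\lambda^{N-k}$ with $\beta\in\Sigma_\mu$ for a unique $\mu$. The multiplicity of such a polynomial is exactly*
$$m(\theta,\mu)=\frac1{|D|}\sum_{\substack{K,\kappa\in D,\ K\kappa=\kappa K\\ \operatorname{tr}K=\theta}}\overline{\varepsilon_K(\kappa)}\ \prod_\zeta \mathsf s_{\mu(\zeta)}\big(\kappa|_{\ker(K-\zeta)}\big),\tag{3}$$
*where $\mathsf s_\nu$ denotes the Schur polynomial evaluated at the eigenvalues.*

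3. *The algebra of all symmetries is spanned by the operators*
$$p(t^{(1)},\dots,t^{(N)})\ \Phi_{K'}^*\,\phi^{\otimes N}\,\Phi_K .$$
*Here $p$ is a polynomial, $K,K'\in D$ have equal traces, and $\phi\in\operatorname{End}V$ satisfies $\phi K=K'\phi$.*

Section 6 derives two consequences: a count of the Markov sectors for all solutions, and the existence of large non-commutative symmetry algebras for all solutions with $n\ge2$.

### 1.3 Sources of the methods

The commutativity of the $b_k$ is standard. Gruber [Gr] studies the corresponding commutative subalgebra of the affine Hecke algebra. The cancellation in Lemma 4 is modelled on Lam's computation in the nilHecke ring [La].

A link with Cherednik algebras was anticipated in [MTV1]. Section 3 adapts Suzuki's passage between rational and trigonometric generators [Su], restriction to a stabiliser [BE], and ideas about $N!$-dimensional modules and Verma modules from [EGi, Go, Be]. Identity (1) is a homogeneous, twisted counterpart of determinant identities in [MTV1, GZZ].

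The map $J$ is from [ESS], and the action of $W$ for Yang–Baxter maps appears in [Ve]. The group $D$ and its cocycle come from the construction of triangular Hopf algebras in [EGe]. In physical language, Theorem C(1) says that the chain is an orbifold of the XXX chain with discrete torsion.

The proofs use only the brace structure recalled above and textbook facts.

## 2. The universal transfer matrix

Let $s_{ij}$ denote a transposition. Put
$$s_i=s_{i,i+1}\ \ (i<N),\qquad c=s_1\cdots s_{N-1},\qquad \pi=y_1c,\qquad s_N=\pi s_{N-1}\pi^{-1}.$$
We read the indices of the $s_i$ modulo $N$. The group $W$ has the standard presentation given by the affine Coxeter relations of type $A_{N-1}$ among the $s_i$, together with $\pi s_i\pi^{-1}=s_{i+1}$.

We use two kinds of representation of $W$ on $V^{\otimes N}$:

- the representation $\rho$, with $\rho(s_i)=\check r_{i,i+1}$ and $\rho(\pi)=\Pi$. It is unitary, and $\rho(\mathbb CW)=\mathcal A$;
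- the representations $\rho_K$, in which $S_N$ permutes the factors and $\rho_K(y_i)=K_i$.

For diagonalisable $K$, apply Schur–Weyl duality to each eigenspace of $K$. With $\mathbb S_\nu$ the Schur functor, this gives
$$(V^{\otimes N},\rho_K)\cong\bigoplus_\mu L_\mu\otimes\bigotimes_\zeta\mathbb S_{\mu(\zeta)}\big(\ker(K-\zeta)\big),\tag{4}$$
equivariantly for the centraliser of $K$ in $GL(V)$.

For a proper subset $A\subset\mathbb Z/N$, let $s_A$ be the product of the $s_i$ with $i\in A$, where $s_{i+1}$ stands to the left of $s_i$ whenever both occur.

The group $W$ acts faithfully on $\mathbb Z$ by affine permutations. Here $y_i$ adds $N$ to the integers congruent to $i$, and $\pi(j)=j+1$. Let $I=\{i_1<\dots<i_k\}$ be the complement of $A$. Both $s_A\pi$ and $y_{i_1}(i_1\cdots i_k)$ send each element of $I+N\mathbb Z$ to the next one and fix all other integers. Hence
$$b_k=\sum_{|A|=N-k}s_A\pi=\sum_{i_1<\dots<i_k}(i_1\cdots i_k)\,y_{i_k}.\tag{5}$$

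The first assertion of the next lemma restates [DS, Prop. 4.1].

**Lemma 1.** *We have $t^{(k)}=\rho(b_k)$ for $1\le k\le N$, and $t^{(0)}$ commutes with $\rho(W)$. Moreover,*
$$t_K(\lambda)=\lambda^N\operatorname{tr}K+\sum_{k=1}^N\lambda^{N-k}\rho_K(b_k).$$

*Proof.* Moving all flips to the right gives
$$R_{0N}\cdots R_{01}=(1+\lambda\check r_{N0})(1+\lambda\check r_{N-1,N})\cdots(1+\lambda\check r_{12})\,P_{01}\Pi .$$
Expand this over subsets $A\subset\{1,\dots,N\}$, where $N$ labels $\check r_{N0}$.

If $N\notin A$, the partial trace of the corresponding term is $\lambda^{|A|}\rho(s_A\pi)$. Suppose $N\in A$ and $j\notin A$. The product of the $\check r$'s is then $QQ'$, where $Q$ acts on sites $j+1,\dots,N,0$ and $Q'$ acts on sites $1,\dots,j$. We have $\operatorname{tr}_0(QQ'P_{01})=Q'\,Q|_{0\to1}=\rho(s_A)$. By (5), this proves $t^{(k)}=\rho(b_k)$.

With $r=P\check r$ we have $t^{(0)}=\operatorname{tr}_0r_{0N}\cdots r_{01}$. This commutes with $\Pi$ by cyclicity of the trace. The operator $r_{02}r_{01}=P_{02}P_{01}\check r_{12}\check r_{01}$ commutes with $\check r_{12}$ by the braid relation, and hence so does $t^{(0)}$. The elements $s_1$ and $\pi$ generate $W$.

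The last formula follows from $P_{0i_k}\cdots P_{0i_1}=P_{0i_1}(i_1\cdots i_k)$ and $\operatorname{tr}_0K_0P_{0i}=K_i$. ∎

Let $*$ be the antilinear anti-involution of $\mathbb CW$ that inverts group elements.

**Lemma 2.** *For all $k,l$ we have $[b_k,b_l]=[b_k,b_l^*]=0$.*

*Proof.* The representations $\rho_K$ with $V=\mathbb C^N$ and $K=\operatorname{diag}(z)$ unitary are jointly faithful. Indeed, $\sum_w wf_w(y)$ sends $e_1\otimes\dots\otimes e_N$ to a vector whose coordinates are the $f_w(z)$. So it suffices to prove the identities in $\rho_K$ for unitary $K$.

The operator $T_a(\lambda)=K_a(\lambda+P_{aN})\cdots(\lambda+P_{a1})$ satisfies the usual RTT relation
$$(\delta+P_{ab})T_a(\lambda)T_b(\nu)=T_b(\nu)T_a(\lambda)(\delta+P_{ab}),\qquad\delta=\lambda-\nu.$$
This gives $[t_K(\lambda),t_K(\nu)]=0$.

Take generic real $\lambda,\nu$, and put $T=T(\lambda)$ and $\bar T=T(\nu)^{-1}=(1-\nu^2)^{-N}T(-\nu)^*$. Then
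$$\bar T_b(\delta+P_{ab})T_a=T_a(\delta+P_{ab})\bar T_b.$$
Apply $\operatorname{tr}_{ab}$ to this identity, and also to its product with $P_{ab}$. With $\gamma=\sum_{i,j}[\bar T_{ij},T_{ji}]$, the results are
$$\delta\,[\operatorname{tr}\bar T,\operatorname{tr}T]+\gamma=0,\qquad(\delta+\dim V)\,\gamma=0.$$
Hence $[t_K(-\nu)^*,t_K(\lambda)]=0$. Now compare coefficients. ∎

**Lemma 3.** *The elements $w\,b_1^{a_1}\cdots b_N^{a_N}$, with $w\in S_N$, $a_1,\dots,a_{N-1}\ge0$ and $a_N\in\mathbb Z$, form a basis of $\mathbb CW$.*

*Proof.* By (5),
$$b_k\in(1\,2\cdots k)\,y_k+\sum_{j>k}\mathbb CS_N\,y_j.$$
Descending induction on $k$ gives $y_k\in\sum_l\mathbb CS_N\,b_l$.

Let $E_d$ be the span of the elements $wy^a$ with $a\in\mathbb N^N$ and $|a|=d$. Then $E_d=\sum_lE_{d-1}b_l$ for $d\ge1$. So $E_d$ is spanned by the $wb^a$ with $a\in\mathbb N^N$ and $|a|=d$. There are $\dim E_d$ of these, so they form a basis of $E_d$. Finally, invert the central element $b_N^N=\pi^N=y_1\cdots y_N$. ∎

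For $\beta\in\mathbb C^{N-1}\times\mathbb C^\times$ put
$$M_\beta=\mathbb CW\Big/\sum_k\mathbb CW\,(b_k-\beta_k),$$
and let $\mathbf 1$ be the image of $1$. By Lemmas 2 and 3, the vectors $w\mathbf 1$ with $w\in S_N$ form a basis, so $\dim M_\beta=N!$. For every $W$-module $L$,
$$\operatorname{Hom}_W(M_\beta,L)=\{v\in L:\ b_kv=\beta_kv\text{ for all }k\}.\tag{6}$$

## 3. Dunkl operators

Call operators $\partial_1,\dots,\partial_N$ on a $W$-module a *Dunkl system* if, for $w\in S_N$ and $i\ne j$,
$$w\partial_iw^{-1}=\partial_{w(i)},\qquad[\partial_i,y_j]=-s_{ij},\qquad[\partial_i,y_i]=\sum_{l\ne i}s_{il}.\tag{7}$$
We will not need the $\partial_i$ to commute with each other.

Put $u_i=y_i\partial_i+\sum_{j<i}s_{ij}$ for $1\le i\le N$. With indices read modulo $N$, these operators satisfy
$$\pi u_i\pi^{-1}=u_{i+1},\quad u_is_i=s_iu_{i+1}-1,\quad u_{i+1}s_i=s_iu_i+1,\quad u_js_i=s_iu_j\ \ (j\ne i,i+1).\tag{8}$$

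To check the first relation for $i<N$, use
$$cu_ic^{-1}=u_{i+1}-s_{1,i+1},\qquad y_1(y_{i+1}\partial_{i+1})y_1^{-1}=y_{i+1}\partial_{i+1}+s_{1,i+1}.$$
For $i=N$, use $cu_Nc^{-1}=\partial_1y_1$. The other relations are immediate for $i<N$, and conjugation by $\pi$ gives them for $i=N$.

**Lemma 4.** *The module $M_\beta$ has a Dunkl system with $u_i\mathbf 1=0$ for all $i$.*

*Proof.* Put $\xi_i=-y_i^{-1}\sum_{j<i}s_{ij}$. For a Laurent polynomial $f(y)$ and $w\in S_N$, define
$$\delta_i(f)=\sum_{j\ne i}\frac{f-s_{ij}fs_{ij}}{y_i-y_j}\,s_{ij},\qquad \partial_i(fw)=\delta_i(f)\,w+fw\,\xi_{w^{-1}(i)}.$$
We have $\delta_i(fg)=\delta_i(f)g+f\delta_i(g)$ and $w\delta_i(f)w^{-1}=\delta_{w(i)}(wfw^{-1})$. It follows that the $\partial_i$ form a Dunkl system on the left module $\mathbb CW$, with $u_i(1)=0$. It also follows that
$$\partial_i(fwa)=\delta_i(f)\,wa+fw\,\partial_{w^{-1}(i)}(a)\qquad(a\in\mathbb CW).$$
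Thus right multiplication by $a$ commutes with all $\partial_i$ provided $\partial_j(a)=\xi_ja$ for all $j$. This condition is the same as $u_j(a)=0$ for all $j$.

We verify it for $a=b_k$. Split $A$ into maximal cyclic intervals, and move $u_j$ to the right through $s_A\pi$ using (8). There are three cases.

- If $j\in A$, then $u_j(s_A\pi)=-s_{A\setminus\{j\}}\pi$.
- If $j\notin A$ and $j-1\in A$, then $u_j(s_A\pi)=\sum_l s_{A\setminus\{l\}}\pi$, where $l$ runs over the maximal interval of $A$ ending at $j-1$.
- Otherwise $u_j(s_A\pi)=0$.

Sum over all $A$ of size $N-k$. Every resulting term is $\pm s_{A'}\pi$ with $j\notin A'$ and $|A'|=N-k-1\le N-2$.

Each such $A'$ occurs once with a minus sign, from $A=A'\cup\{j\}$. It occurs once with a plus sign, from $A=A'\cup\{l\}$, where $l$ is the first of $j-1,j-2,\dots$ that is not in $A'$. Here $l\ne j$ because $|A'|\le N-2$.

So $u_j(b_k)=0$, and the $\partial_i$ descend to $M_\beta$. ∎

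For a finite-dimensional $W$-module $M$, let $M(z)$ be the generalised joint eigenspace of $(y_1,\dots,y_N)$ with eigenvalue $z$.

**Lemma 5.** *Let $M$ be a $W$-module of dimension $N!$ with a Dunkl system.*

1. *The $z$ with $M(z)\neq0$ form a single $S_N$-orbit, and each such $M(z)$ is the regular representation of the stabiliser $S_z$.*
2. *The $W$-module $M$ has a unique irreducible submodule and a unique maximal submodule.*

*Proof.* Fix $z$ with $M(z)\ne0$, and put $S=S_z$. By a *local module* we mean a finite-dimensional $S$-module with operators $\bar\partial_i,\bar y_i$ such that:

- conjugation by $S$ permutes the $\bar\partial_i$, and the $\bar y_i$, according to their indices;
- the commutators $[\bar\partial_i,\bar y_j]$ are given by (7), with each transposition outside $S$ replaced by $0$.

*Step 1. Every local module is a multiple of the regular representation of $S$.* Let $1\ne w\in S$, and choose $i$ with $j=w(i)\ne i$. Then $w'=s_{ij}w$ lies in $S$ and fixes $i$, so it commutes with $\bar\partial_i$. Therefore $w=-[\bar\partial_i,\bar y_jw']$, and $w$ has trace zero.

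*Step 2. Proof of (1).* Let $p$ be the projection onto $M(z)$ along the other generalised eigenspaces. The operators $\bar\partial_i=p\,\partial_i|_{M(z)}$ and $\bar y_i=y_i-z_i$ make $M(z)$ a local module. So $\dim M(z)\ge|S|$.

The orbit of $z$ has $N!/|S|$ points, and their generalised eigenspaces have equal dimension. Since $\dim M=N!$, there is no other orbit and $\dim M(z)=|S|$.

*Step 3. The nonzero $S$-module $M^0=\bigcap_i\ker\bar y_i\subset M(z)$ is irreducible.* Choose an irreducible $S$-submodule $F_0\subset M^0$. Let $F_k$ be the span of all words of length at most $k$ in the $\bar\partial_i$ applied to $F_0$, and put $F_{-1}=0$.

Each $F_k$ is $S$-stable, and the commutation relations give $\bar y_iF_k\subset F_{k-1}$ by induction. So $\bigcup_kF_k$ is a nonzero local module. By Step 1 it equals $M(z)$. The graded space $\bigoplus_kF_k/F_{k-1}$ is again a local module of dimension $|S|$, with $\bar\partial_i$ of degree $1$ and $\bar y_i$ of degree $-1$.

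Suppose that $v\in M^0$ lies in $F_k\setminus F_{k-1}$ for some $k\ge1$. Its class $\bar v\in F_k/F_{k-1}$ is killed by every $\bar y_i$. By the same induction, the words in the $\bar\partial_i$ applied to $\mathbb CS\,\bar v$ span a local module. This module is nonzero and lies in degrees at least $1$, so its dimension is strictly between $0$ and $|S|$. That contradicts Step 1. Hence $M^0=F_0$.

*Step 4. Proof of (2).* Every nonzero $W$-submodule of $M$ contains a joint eigenvector of the $y_i$. By (1), after applying a permutation it contains one with eigenvalue $z$. By Step 3 it then contains $M^0$. So $M$ has a unique irreducible submodule.

On the dual space $M^*$, let $y_i$, $w\in S_N$ and $\partial_i$ act by $y_i^{\mathsf T}$, $(w^{-1})^{\mathsf T}$ and $-\partial_i^{\mathsf T}$. This is again a $W$-module with a Dunkl system, so it has a unique irreducible submodule. Its annihilator is the unique maximal submodule of $M$. ∎

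## 4. Proofs of Theorems A and B

**Proof of Theorem B.** By Lemmas 4 and 5, $M_\beta$ has a unique maximal submodule. Schur's lemma gives
$$\sum_\mu\dim\operatorname{Hom}_W(M_\beta,L_\mu)=1.$$
By (6), this is the first assertion.

If $\mu$ is supported on the unit circle, then $L_\mu$ is unitary. By Lemma 2 the $b_k$ act on it as commuting normal operators, and $b_N=\pi$ is invertible. This proves the last assertion.

It remains to prove (1). Let $S'\subset S_N$ be the stabiliser of $1$. Let $e$ and $e'$ be the averaging idempotents of $S_N$ and $S'$. The space $M'=e'M_\beta$ is preserved by $y_1$ and $\partial_1$, and it has the basis
$$m_l=e's_1\cdots s_l\mathbf 1,\qquad0\le l\le N-1.$$
We compute $\det(v-y_1)$ on $M'$ in two ways.

*First computation.* Since $L_\mu$ is a quotient of $M_\beta$, the orbit in Lemma 5(1) is the one attached to $\mu$. The generalised $\zeta$-eigenspace of $y_1$ on $M_\beta$ is $\bigoplus_{z_1=\zeta}M_\beta(z)$. By Lemma 5(1), it has dimension $(N-1)!\,|\mu(\zeta)|$, and every nonidentity element of $S'$ has trace zero on it. Its $S'$-invariants therefore have dimension $|\mu(\zeta)|$. So the determinant equals the right side of (1).

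*Second computation.* On $M'$ put $U=y_1\partial_1=u_1$ and $U'=\partial_1y_1$. Then $Uy_1=y_1U'$, and $U'=U+Ne-1$ by (7). By (8),
$$u_1s_1\cdots s_l\mathbf 1=-\sum_{p=1}^l s_1\cdots s_{p-1}\,s_{p+1}\cdots s_l\mathbf 1.$$
The factor $s_{p+1}\cdots s_l$ lies in $S'$ and commutes with $s_1\cdots s_{p-1}$. Also $Nem_l=\sum_pm_p$. Hence
$$Um_l=-\sum_{p<l}m_p,\qquad U'm_l=\sum_{p>l}m_p.$$

Define vectors $f_j=\sum_l\binom ljm_l$, and functionals $\varphi_i$ by $\varphi_i(m_l)=\binom li$. Then $U'f_j=f_{j+1}$ and $\varphi_i=\varphi_0\circ(-U)^i$.

For $m\in M'$ we have $em=\varphi_0(m)\,e\mathbf 1$. We also have $ey_1m_l=ey_{l+1}\mathbf 1$. By (5), $eb_{j+1}=\sum_l\binom lj ey_{l+1}$. Together these give $\varphi_0(y_1f_j)=\beta_{j+1}$. This also holds for $j\ge N$, where both sides vanish. Consequently
$$\varphi_i\big((v-y_1)f_j\big)=v\sum_{l=0}^{N-1}\binom li\binom lj-(-1)^i\beta_{i+j+1}.$$
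The matrix $\big(\binom lj\big)_{l,j}$ is unitriangular. So the determinant also equals the left side of (1). ∎

**Proof of Theorem A.** Since $\rho$ is unitary, we can write $V^{\otimes N}=\bigoplus_LL\otimes\mathcal M_L$. The sum runs over distinct unitary irreducible modules $L$ with $\mathcal M_L\neq0$. Then $\mathcal A=\bigoplus_L\operatorname{End}L$. By Lemma 1, $t^{(0)}=\bigoplus_L1\otimes\Theta_L$ for some operators $\Theta_L$.

By Theorem B, $\bigoplus_LL$ has a basis of joint eigenvectors of the $b_k$, each lying in a single $L$, with pairwise distinct joint eigenvalues. The polynomials in $t^{(1)},\dots,t^{(N)}$ are therefore exactly the elements of $\mathcal A$ that are diagonal in this basis. This proves (1).

Let $p_v$ be the coordinate projection onto a basis vector $v\in L$. An operator commutes with $t^{(1)},\dots,t^{(N)}$ if and only if it has the form $\sum_vp_v\otimes Z_v$ with $Z_v\in\operatorname{End}\mathcal M_L$. It also commutes with $t^{(0)}$ if and only if $[Z_v,\Theta_L]=0$ for every $v$.

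In that case $p_v\otimes Z_v=(p_v\otimes1)(1_L\otimes Z_v)$. The first factor is a polynomial in $t^{(1)},\dots,t^{(N)}$. The second factor, extended by zero, commutes with $\mathcal A$ and $t^{(0)}$. Conversely, every product as in (2) is a symmetry, by Lemmas 1 and 2. ∎

## 5. Proof of Theorem C

### Step 1. A projective representation of $D$

On $\mathbb C^G$ define $\omega(d_\chi g)|h\rangle=\chi(gh)|gh\rangle$. Since $\ell_g^{-1}(gg'h)=g'h-g^{-1}$, we have
$$\omega(d_\chi g)\,\omega(d_{\chi'}g')=\chi'(g^{-1})\;\omega(d_\chi g\,d_{\chi'}g').$$
So $\omega$ is a unitary projective representation. For commuting $\kappa$ and $K$,
$$\omega(\kappa)\omega(K)\omega(\kappa)^{-1}=\varepsilon_K(\kappa)^{-1}\omega(K).\tag{9}$$
In particular, $\varepsilon_K$ is a character of $C_D(K)$.

Let $E_{h,h'}$ be the matrix units, and put $[h;g]=E_{h,g^{-1}h}$. Then
$$\omega(d_\chi g)=\sum_h\chi(h)\,[h;g],\qquad[h;g]=\frac1{|G|}\sum_\chi\overline{\chi(h)}\,\omega(d_\chi g).\tag{10}$$
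Thus the operators $|G|^{-1/2}\omega(K)$ form an orthonormal basis of $\operatorname{End}\mathbb C^G$ for the Hilbert–Schmidt product. Put
$$\mathcal E=\operatorname{End}\mathbb C^G\otimes V^{\otimes N}=\bigoplus_{K\in D}\omega(K)\otimes V^{\otimes N}.$$

Let $W$ act on the summand $K$ by $\rho_K$, and let $\Theta$ act on it by the scalar $\operatorname{tr}K$. Let $\kappa\in D$ act on $\mathcal E$ by $\operatorname{Ad}\omega(\kappa)\otimes\kappa^{\otimes N}$. This is a unitary representation of $D$. It maps the summand $K$ to the summand $\kappa K\kappa^{-1}$ by a multiple of $\kappa^{\otimes N}$, so it commutes with $W$ and $\Theta$.

A $D$-invariant vector is determined by its components at one representative $K$ of each conjugacy class. By (9), these components are arbitrary elements of the spaces $\mathcal H_K$. After rescaling each summand, we obtain a unitary isomorphism
$$\mathcal E^D\cong\bigoplus_{[K]}\mathcal H_K\tag{11}$$
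that commutes with $W$ and $\Theta$.

### Step 2. Identification of $\mathcal E^D$ with $V^{\otimes N}$

The element $d_\chi$ multiplies $E_{h,h'}\otimes|\mathbf w\rangle$ by $\chi(h-h'+\sum_i\sigma_{w_i})$. Write $\mathbf w=hJ\mathbf x$. Iterating (2) gives $h+\sum_i\sigma_{w_i}=h\sigma_{\mathbf x}$. So the space of vectors fixed by all $d_\chi$ has the orthonormal basis
$$\psi(h,\mathbf x)=E_{h,h\sigma_{\mathbf x}}\otimes|hJ\mathbf x\rangle=[h;\,h\sigma_{\mathbf x}^{-1}h^{-1}]\otimes|hJ\mathbf x\rangle .$$
An element $g\in G$ sends $\psi(h,\mathbf x)$ to $\psi(gh,\mathbf x)$. Hence
$$\Phi|\mathbf x\rangle=|G|^{-1/2}\sum_h\psi(h,\mathbf x)$$
defines an isometry of $V^{\otimes N}$ onto $\mathcal E^D$. By (10), $\Phi=\sum_K|G|^{-1/2}\omega(K)\otimes\Phi_K$.

### Step 3. The map $\Phi$ is $W$-equivariant, and $\Phi t^{(0)}=\Theta\Phi$

Fix $h$ and $\mathbf x$. Put $g=h\sigma_{\mathbf x}^{-1}h^{-1}$ and $\mathbf w=hJ\mathbf x$.

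*The generators $s_i$ with $i<N$.* Suppose $\check r(x,y)=(x',y')$. Involutivity gives $\sigma_{x'}y'=x$, and then (2) gives $\sigma_x\sigma_y=\sigma_x+\sigma_{x'}=\sigma_{x'}\sigma_{y'}$. So, for words of any length,
$$J\circ\check r_{i,i+1}=s_i\circ J,\qquad\sigma_{\check r_{i,i+1}\mathbf x}=\sigma_{\mathbf x}.\tag{12}$$
Thus $s_i\psi(h,\mathbf x)=\psi(h,\check r_{i,i+1}\mathbf x)$.

For the other two operators we use the following consequence of (10). Multiplying each $\omega(d_\chi g)$ by $\chi(a)$ sends $[h;g]$ to $[h-a;g]$. Since $\rho_K(\pi)=K_1c$ and $\operatorname{tr}(d_\chi g)=\sum_{q:\,gq=q}\chi(\sigma_q)$, we get
$$\pi\psi(h,\mathbf x)=[h-\sigma_{gw_N};g]\otimes|gw_N,w_1,\dots,w_{N-1}\rangle,\tag{13}$$
$$\Theta\psi(h,\mathbf x)=\sum_{q\in X:\ gq=q}[h-\sigma_q;g]\otimes|\mathbf w\rangle.\tag{14}$$

*The shift.* Put $h'=h\sigma_{x_N}^{-1}$ and $\mathbf x'=(x_N,x_1,\dots,x_{N-1})$, so that $\Pi|\mathbf x\rangle=|\mathbf x'\rangle$. Directly from the definitions,
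$$h'\sigma_{\mathbf x'}^{-1}h'^{-1}=g,\qquad gw_N=h'x_N,\qquad h'J\mathbf x'=(gw_N,w_1,\dots,w_{N-1}).$$
By (2), $h=h'+\sigma_{h'x_N}$. So (13) equals $\psi(h',\mathbf x')$. Summing over $h$ gives $\pi\Phi=\Phi\Pi$.

*The leading coefficient.* First note that $\iota(p)=\sigma_p^{-1}(p)$ is a bijection of $X$. Indeed, $\check r(p,\iota p)=(p,y)$ for some $y$, and involutivity forces $y=\iota p$. Thus $\tau_{\iota p}(p)=\iota p$, which determines $p$ from $\iota p$.

For $p\in X$, move $p$ through the word $\mathbf x$:
$$(\mathbf x^p,p')=\check r_{N,N+1}\cdots\check r_{12}\,(p,\mathbf x).$$
By the definition of the partial trace,
$$t^{(0)}|\mathbf x\rangle=\sum_{p:\ p'=p}|\mathbf x^p\rangle.$$
Applying (12) to words of length $N+1$ gives
$$J\mathbf x^p=\sigma_pJ\mathbf x,\qquad\sigma_{\mathbf x^p}(p')=p,\qquad\sigma_p\sigma_{\mathbf x}=\sigma_{\mathbf x^p}\sigma_{p'}.$$
The last two identities imply $\sigma_{\mathbf x}(\iota p')=\iota p$. So $p'=p$ if and only if $\sigma_{\mathbf x}$ fixes $\iota p$. This holds if and only if $g$ fixes $q=h(\iota p)$.

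For such $p$, put $h'=h\sigma_p^{-1}$. Then
$$h'\sigma_{\mathbf x^p}^{-1}h'^{-1}=g,\qquad h'J\mathbf x^p=\mathbf w,\qquad h=h'+\sigma_q .$$
Therefore (14) equals $\sum_{p:\,p'=p}\psi(h\sigma_p^{-1},\mathbf x^p)$. Summing over $h$ gives $\Theta\Phi=\Phi t^{(0)}$.

### Step 4. Conclusion

By Lemma 1 and Step 3, $\Phi$ intertwines $t(\lambda)$ with $\bigoplus_Kt_K(\lambda)$. Together with (11), this proves (1).

By (4) and orthogonality of characters, the multiplicity of $L_\mu$ in $\mathcal H_K$ is
$$\frac1{|C_D(K)|}\sum_{\kappa\in C_D(K)}\overline{\varepsilon_K(\kappa)}\prod_\zeta\mathsf s_{\mu(\zeta)}\big(\kappa|_{\ker(K-\zeta)}\big).$$
Summing over the classes of trace $\theta$ shows that (3) is the multiplicity of $L_\mu$ in the $\theta$-eigenspace of $t^{(0)}$. Only unitary $L_\mu$ occur. By Theorem B, the $b_k$ are diagonalisable on these modules, and each $\beta\in\Sigma_\mu$ occurs once in $L_\mu$ and in no other irreducible module. This proves (2).

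For (3), Theorem A reduces us to the operators $Z$ that commute with $\rho(W)$ and $t^{(0)}$. The projection $\Phi\Phi^*$ is the average over $D$, so it commutes with $W$ and $\Theta$. Hence these $Z$ are exactly the operators $\Phi^*\tilde Z\Phi$ with $\tilde Z\in\operatorname{End}\mathcal E$ commuting with $W$ and $\Theta$.

Consider the block of $\tilde Z$ from the summand $K$ to the summand $K'$, as an element of $(\operatorname{End}V)^{\otimes N}$. The conditions on it are as follows.

- Commuting with $\Theta$ means that it vanishes unless $\operatorname{tr}K=\operatorname{tr}K'$.
- Commuting with the $y_i$ means that it lies in $I^{\otimes N}$, where $I=\{\phi:\phi K=K'\phi\}$.
- Commuting with $S_N$ means that it is a symmetric tensor.

The symmetric tensors in $I^{\otimes N}$ are spanned by the $\phi^{\otimes N}$ with $\phi\in I$. This proves (3). ∎

## 6. Consequences and examples

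The *sectors* of the Markov process with generator $\sum_{i\in\mathbb Z/N}(\check r_{i,i+1}-1)$ are the orbits of the maps $\check r_{i,i+1}$ on $X^N$. They were determined for two families of solutions in [DPR1, DPR2].

**Corollary 6.** *For every finite non-degenerate involutive solution and every $N\ge2$, the number of sectors is the coefficient of $u^N$ in*
$$\frac1{|D|}\sum_{K\kappa=\kappa K}\ \sum_{\zeta\in\operatorname{spec}K}\frac{\overline{\varepsilon_K(\kappa)}}{\det\big(1-u\kappa|_{\ker(K-\zeta)}\big)} .$$

*Proof.* The number of sectors is the dimension of the space fixed by $s_1,\dots,s_N$. These generate the same subgroup as $S_N$ and the elements $y_iy_j^{-1}$. Its fixed space in $\rho_K$ is $\bigoplus_\zeta\operatorname{Sym}^N\ker(K-\zeta)$. Now apply (11), orthogonality of characters, and the identity $\sum_Nu^N\operatorname{tr}\operatorname{Sym}^N\kappa=\det(1-u\kappa)^{-1}$. ∎

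It is suggested in [DS, §4.2] that periodic chains have non-commutative symmetry algebras only in special cases. In fact every solution with $n\ge2$ has them, for infinitely many $N$.

**Corollary 7.** *Let $a$ be the exponent of $(G,+)$, and suppose that $a$ divides $N$. Then the symmetry algebra has a direct factor $\operatorname{Mat}_m(\mathbb C)$ with*
$$m=\dim(\operatorname{Sym}^NV)^D\ \ge\ \frac1{|G|}\binom{N/a+n-1}{n-1}.$$

*Proof.* In (3), take $L_\mu$ trivial and $\theta=n$. Only $K=1$ contributes. So the eigenvalue $(\lambda+1)^N+(n-1)\lambda^N$ has multiplicity $m$, and its eigenspace gives the required factor.

The monomials of degree $N$ whose exponents are all divisible by $a$ are fixed by every $d_\chi$. Their $G$-orbit sums are linearly independent $D$-invariants, which gives the bound. ∎

**Example 1.** Let $X=\mathbb Z/n$ with $n\ge2$, and let $\check r(x,y)=(y+1,x-1)$. Put $\sigma(x)=x+1$. Then $D=\{\eta\sigma^j:\eta^n=1\}$. The nonzero summands in Theorem C are those with $K=\eta\sigma^{-N}$, and for these $\mathcal H_K=\ker(\sigma^{\otimes N}-\eta)$.

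Suppose $\gcd(n,N)=1$. Each of these $n$ twists has trace zero, and its eigenvalues are the $n$-th roots of unity, each occurring once. A module $L_\mu$ from (4) lies in $\mathcal H_K$ exactly when $\prod_\zeta\zeta^{|\mu(\zeta)|}=1$, a condition independent of $\eta$. So $t(\lambda)$ has exactly $n^{N-1}$ distinct eigenvalue polynomials, each of multiplicity $n$.

**Example 2.** The separate role of $t^{(0)}$ in Theorem A is necessary. Let $X=\{0,1,2\}$, with $\sigma_0=\sigma_1=\mathrm{id}$, $\sigma_2=(0\,1)$ and $\check r(x,y)=(\sigma_xy,\sigma_yx)$. The vector $|0\cdots0\rangle$ is fixed by $W$, but
$$t^{(0)}|0\cdots0\rangle=2\,|0\cdots0\rangle+|1\cdots1\rangle.$$
Hence $t^{(0)}\notin\mathcal A$ for every $N\ge2$.
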